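\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{THEOREM}[section]
\newtheorem{lemma}[theorem]{LEMMA}
\newtheorem{corollary}[theorem]{COROLLARY}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{DEFINITION}
\newtheorem{fact}[theorem]{FACT}
\newtheorem{example}[theorem]{EXAMPLE}
\newtheorem{problem}[theorem]{PROBLEM}

\newcommand{\bo}{\Box}
\newcommand{\di}{\Diamond}
\newcommand{\aT}{\mathfrak a_T}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\cat}{{}^\frown}
\newcommand{\rest}{{\restriction}}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\inte}{int}

\title{Strong completeness of quantified S4\\ over the Cantor set and other spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that quantified S4 is strongly complete, in constant-domain topological semantics, over the Cantor set, the irrationals, and every other 0-dimensional dense-in-itself metric space. When the space is complete, the least size of domain that will do is exactly $\aT$, the least size of a partition of the irrationals into compact sets. We also determine all the second-countable spaces over which quantified S4 is complete.
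\end{abstract}

\section{Introduction}

A first-order modal formula can be evaluated in a topological space $X$ once a domain $D$ of individuals is fixed. Atomic statements about individuals denote subsets of $X$, the box denotes interior, and the quantifiers denote unions and intersections indexed by $D$. This is the semantics of Rasiowa and Sikorski \cite{RS}. The system QS4, which combines classical predicate logic with S4, is sound for it.

For the propositional language, the choice of $X$ matters little. S4 is complete over every dense-in-itself metric space \cite{MT,RS}. It is even \emph{strongly} complete: every consistent set of formulas is satisfiable there \cite{K13}. With quantifiers, there are two questions to ask. Over which spaces is QS4 complete? And how large must the domain be?

\subsection{Some background}

Rasiowa and Sikorski \cite[chapter XI]{RS} obtained completeness of QS4, with a countable domain, over a specially constructed subspace of the irrationals. They also saw that the Baire category theorem prevents completeness with a countable domain over the irrationals themselves, or over any other complete metric space. Kremer \cite{K14} proved that QS4 is strongly complete over the rationals with a countable domain, and observed that it is incomplete over the real line whatever the domain. He went on to prove that quantified \emph{intuitionistic} logic is strongly complete over every 0-dimensional dense-in-itself metric space \cite{K19}.

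This work leaves open whether QS4 is complete over the Cantor set, or over the irrationals, when uncountable domains are allowed. We know of no complete metric space over which it has been shown to be complete.

\subsection{What this paper does}

We answer the question positively, find the exact size of domain needed, and extend the answer to all second-countable spaces. Call a space \emph{brittle} if each of its non-empty open sets is split by some clopen set. Let $\aT$ be the least size of a partition of the irrationals into compact sets. This is a well-studied cardinal, lying between $\omega_1$ and $2^\omega$. Our results are as follows.

\begin{enumerate}
\item Over every 0-dimensional dense-in-itself metric space, separable or not, QS4 is strongly complete with domains of size at most $\aT$. Countable domains suffice precisely when the space is not Baire (corollary~\ref{cor:zero}).

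\item If the space is also complete, then $\aT$ is optimal, even for a single sentence with one unary relation symbol. So ZFC, even together with $2^\omega>\omega_1$, does not decide whether domains of size $\omega_1$ suffice over the Cantor set (theorem~\ref{thm:exact} and corollary~\ref{cor:indep}).

\item Over a second-countable space, QS4 is complete iff it is strongly complete, iff the space has a brittle open subspace (theorem~\ref{thm:class}). This criterion fails for non-separable metric spaces (example~\ref{eg:nonsep}).
\end{enumerate}

The method comes from Goldblatt and Hodkinson \cite[\S4]{GH}, who work with propositional languages and build in turn on \cite{K13}. They dissect a space into a forest of open sets, labelled by the worlds of a countable Kripke model. A point that drops out of the forest after finitely many steps takes the theory of its last label. A point that follows an infinite branch takes an ultrafilter limit of the theories along the branch.

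With quantifiers, a limit theory may contain existential statements that no individual of the Kripke model witnesses. New individuals are needed. Since the domain is constant, each of them must then exist at every other point, and behave properly there in combination with all the other new ones. We arrange this by taking individuals to be functions on the space, rather like the sections of sheaf semantics \cite{AK}. An individual made for one branch will look, locally at each point off that branch, like an old individual. To reach the bound $\aT$, we handle a whole compact set of branches at once.

\section{Basic definitions}

We work in ZFC. Spaces, domains, and the cells of a partition are non-empty.

\subsection{Sequences}

The sets of finite and of infinite sequences of natural numbers are $\omega^{<\omega}$ and $\omega^\omega$, and their union is $\omega^{\leq\omega}$. We use $r,s$ for finite sequences, $\beta,\gamma$ for infinite ones, and $\xi$ for either kind. We write $|s|$ for the length of $s$, $s\cat j$ for $s$ followed by $j$, and $\beta\rest n$ for the initial segment of $\beta$ of length $n$. The notation $s\subseteq\xi$ means that $s$ is an initial segment of $\xi$.

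With the product topology, $2^\omega$ is the Cantor set and $\omega^\omega$ is homeomorphic to the irrationals. So $\aT$ is the least size of a partition of $\omega^\omega$ into compact sets. The least size of a \emph{cover} of $\omega^\omega$ by compact sets is the dominating number $\mathfrak d$, and hence $\omega_1\leq\mathfrak d\leq\aT\leq2^\omega$. See \cite{Miller,Brian} for more about $\aT$.

\subsection{Topological spaces}

A space is \emph{dense in itself} if it has no isolated points, and \emph{0-dimensional} if it is T1 and its clopen sets form a base. It is \emph{Baire} if none of its non-empty open sets is a countable union of nowhere dense sets. Open subspaces of completely metrisable spaces are completely metrisable. A \emph{Polish} space is a separable completely metrisable one.

The \emph{quasi-component} of a point is the intersection of the clopen sets containing it. Quasi-components are closed. A space $U$ is \emph{brittle} if for each non-empty open $O\subseteq U$ there is a clopen $C\subseteq U$ such that $O\cap C$ and $O\setminus C$ are both non-empty. Equivalently, all quasi-components of $U$ are nowhere dense. When $U$ is a subspace of another space, `clopen' here means clopen in $U$.

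\begin{fact}\label{fact:dst}
We will use two classical results.
\begin{enumerate}
\item \cite[7.7]{Kechris} A 0-dimensional Polish space whose compact subsets all have empty interior is homeomorphic to $\omega^\omega$.
\item \cite[12.4, 13.7]{Kechris} The graph of a Borel map between Polish spaces is Borel. Each Borel subset of a Polish space is the image of a closed subset of $\omega^\omega$ under a continuous injection.
\end{enumerate}
\end{fact}

\subsection{The system QS4}

Fix a countable signature $L$ of relation and function symbols, without equality. Constants count as nullary function symbols. For the negative results, we suppose that $L$ contains a unary relation symbol $P$ and a binary one, $E$. Formulas are built from atomic formulas using $\neg,\wedge,\exists,\bo$, with the usual abbreviations. The letters $u,v$ denote variables. For a set $C$ of new constants, $L(C)$ is $L$ expanded by $C$.

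QS4 has the axiom schemes and rules of classical predicate logic, the schemes $\bo(\varphi\to\psi)\to(\bo\varphi\to\bo\psi)$, $\bo\varphi\to\varphi$, and $\bo\varphi\to\bo\bo\varphi$, and the rule of necessitation. The Barcan formula is not included. A set of sentences is \emph{consistent} if QS4 refutes no conjunction of finitely many of its members.

\subsection{Kripke semantics}

QS4 is sound and strongly complete for reflexive transitive Kripke models with expanding domains (see, e.g., \cite[chapter 15]{HC}). We need completeness in the following syntactic form.

\begin{fact}\label{fact:kripke}
Let $\Sigma$ be a consistent set of $L$-sentences. There are a countable set $W$, a reflexive transitive relation $R$ on $W$, a world $w_0\in W$, and for each $w\in W$ a non-empty countable set $C_w$ of new constants and a set $\Gamma_w$ of $L(C_w)$-sentences, with the following properties. First, $\Sigma\subseteq\Gamma_{w_0}$. Second, $C_w\subseteq C_{w'}$ whenever $R(w,w')$. Third, for $L(C_w)$-sentences:
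\begin{enumerate}
\item $\neg\varphi\in\Gamma_w$ iff $\varphi\notin\Gamma_w$, and $\varphi\wedge\psi\in\Gamma_w$ iff $\varphi,\psi\in\Gamma_w$,
\item $\exists v\varphi(v)\in\Gamma_w$ iff $\varphi(d)\in\Gamma_w$ for some closed $L(C_w)$-term $d$,
\item $\bo\varphi\in\Gamma_w$ iff $\varphi\in\Gamma_{w'}$ for all $w'$ with $R(w,w')$.
\end{enumerate}
\end{fact}

This is the usual Henkin construction. Extend $\Sigma$ to a maximal consistent set $\Gamma_{w_0}$ with witnesses, using countably many new constants. Whenever $\neg\bo\varphi\in\Gamma_w$, give $w$ a child by extending the consistent set $\{\neg\varphi\}\cup\{\psi:\bo\psi\in\Gamma_w\}$ in the same way. Let $R$ be the reflexive transitive closure of the child relation.

\subsection{Topological semantics and completeness}

A \emph{model over} a space $X$ consists of a domain $D$, an operation $D^n\to D$ for each $n$-ary function symbol, and a map $h(Q):D^n\to\wp(X)$ for each $n$-ary relation symbol $Q$. Terms are evaluated in $D$ as usual. Each sentence $\varphi$ with parameters from $D$ gets a value $\sem\varphi\subseteq X$, by
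\begin{gather*}
\sem{Q(\bar a)}=h(Q)(\bar a),\qquad
\sem{\neg\varphi}=X\setminus\sem\varphi,\qquad
\sem{\varphi\wedge\psi}=\sem\varphi\cap\sem\psi,\\
\sem{\exists v\varphi(v)}=\bigcup_{a\in D}\sem{\varphi(a)},\qquad
\sem{\bo\varphi}=\inte\sem\varphi.
\end{gather*}
We say that $\varphi$ is \emph{true at} the points of $\sem\varphi$.

A set of sentences is \emph{satisfiable in $X$} if its members are all true at one point of some model over $X$. For a cardinal $\kappa$, it is \emph{$\kappa$-satisfiable in $X$} if the model can be chosen with $|D|\leq\kappa$. QS4 is \emph{complete over $X$} if every consistent sentence is satisfiable in $X$, and \emph{strongly complete over $X$} if every consistent set of sentences is. \emph{(Strong) completeness over $(X,\kappa)$} is defined in the same way, using $\kappa$-satisfiability.

\begin{fact}\label{fact:open}
A set of sentences that is $\kappa$-satisfiable in an open subspace $U$ of $X$ is $\kappa$-satisfiable in $X$. Indeed, a model over $U$ can also be read as a model over $X$, and by induction on formulas, the two readings agree at all points of $U$.
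\end{fact}

\section{Two ways for completeness to fail}

We begin with the limitative results. Both use the Kripke model $\mathcal N$ on the frame $(\omega,\leq)$ whose domain at $n$ is $\{0,\ldots,n\}$. At the world $n$, we let $P(a)$ hold iff $a=n$, and $E(a,b)$ hold iff $a\leq b$ and $b$ is even. Function symbols always take the value $0$.

\subsection{Too few clopen sets}

The following extends Kremer's observation about the real line.

\begin{theorem}\label{thm:necessary}
If QS4 is complete over a space $X$, then $X$ has a brittle open subspace.
\end{theorem}

\begin{proof}
Let $\sigma=\forall u\exists vE(u,v)$ and
\[
\chi_1=\bo\big(\forall u\forall v(\bo E(u,v)\vee\bo\neg E(u,v))\wedge\di\sigma\wedge\di\neg\sigma\big).
\]
In $\mathcal N$, the sentence $\sigma$ holds at just the even worlds. So $\chi_1$ holds in $\mathcal N$ and is consistent. Take a model over $X$ in which the open set $U=\sem{\chi_1}$ is non-empty. Each set $U\cap\sem{E(a,b)}$ is clopen in $U$. Every non-empty open $O\subseteq U$ contains a point where $\sigma$ is true and a point where it is false. These two points must disagree on some $E(a,b)$, and then $U\cap\sem{E(a,b)}$ splits $O$.
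\end{proof}

\subsection{Too few individuals}

Let $\chi_2$ be the result of prefixing $\bo$ to the conjunction of
\begin{gather*}
\exists uP(u),\qquad\forall u(\di P(u)\to P(u)),\qquad\forall u\neg\bo P(u),\\
\forall u\forall v\big(P(u)\wedge P(v)\to\bo(P(u)\to P(v))\big).
\end{gather*}
These four sentences hold at every world of $\mathcal N$, so $\chi_2$ is consistent. The first three describe a cover by closed nowhere dense sets. The fourth lets us turn the cover into a partition.

\begin{lemma}\label{lem:partition}
If $\chi_2$ is $\kappa$-satisfiable in $X$, then some open subspace $U$ of $X$ has a partition into at most $\kappa$ sets that are closed and nowhere dense in $U$.
\end{lemma}

\begin{proof}
Take a model with $|D|\leq\kappa$ and $U=\sem{\chi_2}\neq\emptyset$. For $a\in D$, put $P_a=U\cap\sem{P(a)}$. By the first three conjuncts, the $P_a$ cover $U$, are closed in $U$, and have empty interior. By the fourth, $P_a\cap P_b$ is relatively open in $P_a$ for all $a,b$. Well-order $D$, and put
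\[
A_a=P_a\setminus\bigcup_{b<a}(P_a\cap P_b).
\]
This set is closed in $P_a$, and so in $U$. The non-empty $A_a$ form the partition.
\end{proof}

The next argument is a variant of one used for partitions of the Cantor set; compare \cite[theorem 3]{Miller} and \cite[\S2]{Brian}.

\begin{lemma}\label{lem:aT}
Any partition $\mathcal A$ of a complete metric space into closed nowhere dense sets has at least $\aT$ cells.
\end{lemma}

\begin{proof}
No cell contains a non-empty open set. So we can recursively choose points $x_s$ and open sets $O_s\ni x_s$ of diameter at most $2^{-|s|}$, for $s\in2^{<\omega}$, such that
\begin{itemize}
\item $x_{s\cat0}=x_s$, while $x_{s\cat1}$ lies in a different cell from $x_s$,
\item $\cl O_{s\cat0}$ and $\cl O_{s\cat1}$ are disjoint subsets of $O_s$.
\end{itemize}
By completeness, $C=\bigcap_n\bigcup_{|s|=n}O_s$ is a copy of the Cantor set. It contains every $x_s$, and the sets $C\cap O_s$ form a base for it. Each of these sets meets two cells, so $A\cap C$ is compact and nowhere dense in $C$ for every $A\in\mathcal A$.

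Obtain $Y$ from $C$ by removing the countably many cells that contain some $x_s$. By the Baire category theorem, $Y$ is a dense $G_\delta$ subset of $C$. Its complement is dense too, so compact subsets of $Y$ have empty interior in $Y$. By fact~\ref{fact:dst}(1), $Y$ is homeomorphic to $\omega^\omega$. The non-empty sets $A\cap C$, for the cells $A$ not removed, partition $Y$ into compact sets. Hence $|\mathcal A|\geq\aT$.
\end{proof}

\begin{theorem}\label{thm:lower}
Let $X$ be a space.
\begin{enumerate}
\item If $X$ is Baire, then QS4 is not complete over $(X,\omega)$.
\item If $X$ is completely metrisable and $\kappa<\aT$, then QS4 is not complete over $(X,\kappa)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The sentence $\chi_2$ is consistent. Apply lemma~\ref{lem:partition}, and for part 2, apply lemma~\ref{lem:aT} to the resulting partition of $U$.
\end{proof}

Part 1 is essentially the result of Rasiowa and Sikorski mentioned in the introduction.

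\section{Strong completeness over dissected spaces}

We turn to the positive results. They rest on a topological construction and a lemma about limits, neither of which involves any logic.

\subsection{Topology}

\begin{definition}\label{def:diss}
Let $U$ be a space and $\pi:U\to\omega^{\leq\omega}$ a map. For $s\in\omega^{<\omega}$, write
\[
V_s=\{x\in U:s\subseteq\pi(x)\},\qquad K_s=\{x\in U:\pi(x)=s\}.
\]
We call $\pi$ a \emph{dissection} of $U$ if:
\begin{itemize}
\item[(D1)] every $V_s$ is clopen, and $K_\emptyset\neq\emptyset$,
\item[(D2)] if $\pi(x)=s$ is finite, each neighbourhood of $x$ meets $K_{s\cat j}$ for all but finitely many $j$,
\item[(D3)] if $\pi(x)=\beta$ is infinite, each neighbourhood of $x$ meets $K_{\beta\rest n}$ for all but finitely many $n$.
\end{itemize}
\end{definition}

This is modelled on the forest of \cite[\S4]{GH}. The main difference is that our pieces $V_s$ are clopen, which will allow an individual to change its value from one piece to another.

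\begin{theorem}\label{thm:diss}
A space $U$ has a dissection in each of the following cases:
\begin{itemize}
\item[(a)] $U$ is a 0-dimensional dense-in-itself metric space,
\item[(b)] $U$ is second countable and brittle.
\end{itemize}
In case (a), if $U$ is a countable union of nowhere dense sets, it has a dissection whose values are all finite.
\end{theorem}

\begin{proof}
We first define a class of \emph{small} subsets of $U$, and a base $N_0(x)\supseteq N_1(x)\supseteq\cdots$ of open neighbourhoods at each $x\in U$. In case (a), the small sets are the closed nowhere dense sets, and $N_n(x)$ is the open ball of radius $2^{-n}$ about $x$. In case (b), the small sets are the finite sets. We fix a base $\{B_i:i<\omega\}$ with $B_0=U$, and let $N_n(x)=\bigcap\{B_i:i\leq n,\ x\in B_i\}$. In both cases, smallness is preserved by finite unions and by intersection with a clopen set.

\medskip\noindent{\bf Claim.}
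Let $V$ be clopen, $Z\subseteq V$ small, and $n<\omega$. There are a small set $Y$ and a clopen set $V'$ such that $Y\subseteq V'\subseteq V\setminus Z$, and $Y$ meets $N_n(x)$ for every $x\in V$.

\medskip\noindent{\bf Proof of claim.}
In case (a), put $\varepsilon=2^{-n-1}$. Let $Y$ be a maximal subset of $V\setminus Z$ whose distinct points are at distance at least $\varepsilon$. It is closed and discrete, and so small, because $U$ is dense in itself. Each point of $V\setminus Z$ is at distance less than $\varepsilon$ from a point of $Y$, and $V\setminus Z$ is dense in $V$. So $Y$ meets $N_n(x)$ for every $x\in V$. For each $y\in Y$, choose a clopen neighbourhood of $y$ that lies inside both $V\setminus Z$ and the open ball of radius $\varepsilon/4$ about $y$. Any open ball of radius $\varepsilon/4$ meets at most one of these neighbourhoods, so their union $V'$ is clopen.

In case (b), there are only finitely many sets $N_n(x)\cap V$ with $x\in V$, and they are non-empty and open. The union of the quasi-components of the points of $Z$ is nowhere dense. Form $Y$ by choosing from each of these open sets a point outside that union. For $y\in Y$ and $z\in Z$, take a clopen set $C_{yz}$ containing $y$ but not $z$, and put $V'=V\cap\bigcup_{y\in Y}\bigcap_{z\in Z}C_{yz}$. The claim is proved.

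\medskip
Let $A_0,A_1,\ldots$ be any small sets. We define non-empty clopen sets $V_s$ and small sets $Y_s\subseteq V_s$ by recursion on $|s|$, starting with $V_\emptyset=U$ and $Y_\emptyset=\emptyset$. Given $V_s$ and $Y_s$, use the claim to find a small $Y\subseteq V_s$ meeting $N_{|s|}(x)$ for every $x\in V_s$. Put
\[
Z_s=Y\cup Y_s\cup(A_{|s|}\cap V_s),
\]
a non-empty small set. For $j=0,1,\ldots$ in turn, apply the claim with $V=V_s\setminus\bigcup_{i<j}V_{s\cat i}$, $Z=Z_s$, and $n=j$. Call the resulting sets $Y_{s\cat j}\subseteq V_{s\cat j}$. At each stage $V$ contains $Z_s$, so the claim applies and the resulting sets are non-empty.

The $V_{s\cat j}$ ($j<\omega$) are pairwise disjoint subsets of $V_s$. So we can define $\pi(x)=\bigcup\{s:x\in V_s\}$. The $V_s$ are then as in definition~\ref{def:diss}, and $K_s=V_s\setminus\bigcup_jV_{s\cat j}\supseteq Z_s$. This gives (D1). If $x\in K_s$, then for each $j$, the set $N_j(x)$ meets $Y_{s\cat j}\subseteq K_{s\cat j}$. This gives (D2). If $\pi(x)=\beta$, then for each $n$, the set $N_n(x)$ meets $Z_{\beta\rest n}\subseteq K_{\beta\rest n}$. This gives (D3).

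Finally, $\pi(x)$ has length at most $n$ when $x\in A_n$. For the last part of the theorem, we choose the $A_n$ to cover $U$.
\end{proof}

\subsection{Limits along branches}

The ultrafilter limits of \cite{GH} are cluster points of sequences of theories. The next lemma chooses such cluster points so that they are approached uniformly on compact sets of branches. Two sets \emph{agree on} $\psi$ if both or neither contain $\psi$.

\begin{lemma}\label{lem:limits}
Let $S$ be a countably infinite set, and let $\Theta_s\subseteq S$ for each $s\in\omega^{<\omega}$. There are sets $\Theta_\beta\subseteq S$ $(\beta\in\omega^\omega)$, a partition $\cF$ of $\omega^\omega$ into at most $\aT$ compact sets, and for each $F\in\cF$ a set $M_F$ of finite initial segments of members of $F$, such that whenever $\beta\in F\in\cF$:
\begin{itemize}
\item[\rm(L1)] $M_F$ contains $\emptyset$ and infinitely many other initial segments of $\beta$,
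\item[\rm(L2)] for each $\psi\in S$ there is a finite $r\subseteq\beta$ such that $\Theta_\xi$ and $\Theta_\beta$ agree on $\psi$ for every $\xi\in M_F\cup F$ with $r\subseteq\xi$.
\end{itemize}
\end{lemma}

\begin{proof}
Enumerate $S$ as $\psi_0,\psi_1,\ldots$ without repetitions, and so identify $\wp(S)$ with $2^\omega$. Define $\Theta_\beta$ one bit at a time. If the bits chosen so far form the string $p$, the next bit is $0$ if $\Theta_{\beta\rest n}$ begins with $p\cat0$ for infinitely many $n$, and it is $1$ otherwise. By induction, each finite initial segment of $\Theta_\beta$ begins $\Theta_{\beta\rest n}$ for infinitely many $n$. So we can put $n_0(\beta)=0$, and let $n_{k+1}(\beta)$ be the least $n>n_k(\beta)$ such that $\Theta_{\beta\rest n}$ and $\Theta_\beta$ agree on $\psi_0,\ldots,\psi_k$. These definitions quantify only over natural numbers, so the map
\[
\Phi:\omega^\omega\to2^\omega\times\omega^\omega,\qquad\Phi(\beta)=\big(\Theta_\beta,(n_k(\beta))_{k<\omega}\big)
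\]
is Borel.

By fact~\ref{fact:dst}(2), there is a continuous bijection from a closed set $H\subseteq\omega^\omega$ onto the graph of $\Phi$. Take a partition of $\omega^\omega$ into $\aT$ compact sets, restrict it to $H$, and carry it across the bijection. We get a partition of the graph into at most $\aT$ compact sets. Let $\cF$ consist of their projections to the first coordinate. Then $\cF$ partitions $\omega^\omega$ into compact sets. For each $F\in\cF$, the restriction of $\Phi$ to $F$ has a compact graph, and is therefore continuous.

Put $M_F=\{\gamma\rest n_l(\gamma):\gamma\in F,\ l<\omega\}$. Then (L1) is clear. For (L2), let $\beta\in F$ and $\psi=\psi_k$. By continuity and compactness, $n_k$ is bounded on $F$. Choose $r\subseteq\beta$ longer than this bound, and so long that $\Theta_\gamma$ and $\Theta_\beta$ agree on $\psi$ for all $\gamma\in F$ extending $r$. Suppose that $r\subseteq s\in M_F$, say $s=\gamma\rest n_l(\gamma)$ with $\gamma\in F$. Then $r\subseteq\gamma$, and $l>k$ by the choice of $|r|$. So $\Theta_s$ agrees on $\psi$ with $\Theta_\gamma$, and hence with $\Theta_\beta$.
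\end{proof}

A reader content with the bound $2^\omega$ in place of $\aT$ can take $\cF$ to consist of singletons, and skip the descriptive set theory.

\subsection{Logic}

\begin{theorem}\label{thm:main}
Let $U$ be a space with a dissection $\pi$. Then QS4 is strongly complete over $(U,\aT)$. If all values of $\pi$ are finite, then QS4 is strongly complete over $(U,\omega)$.
\end{theorem}

\begin{proof}
Let $\Sigma$ be a consistent set of $L$-sentences, and let $V_s,K_s$ be as in definition~\ref{def:diss}.

\paragraph{Step 1.}
We label the tree. Take $W,R,w_0,C_w,\Gamma_w$ from fact~\ref{fact:kripke}. Define $\lambda:\omega^{<\omega}\to W$ so that $\lambda(\emptyset)=w_0$, and so that for each $s$, the sequence $(\lambda(s\cat j))_{j<\omega}$ lists the $R$-successors of $\lambda(s)$, each of them infinitely often. Write $C_s$ and $\Gamma_s$ for $C_{\lambda(s)}$ and $\Gamma_{\lambda(s)}$, and $D_s$ for the set of closed $L(C_s)$-terms. Since $R$ is reflexive and transitive, we have:
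\begin{itemize}
\item[(K1)] if $r\subseteq s$, then $C_r\subseteq C_s$, and $\bo\varphi\in\Gamma_r$ implies $\varphi\in\Gamma_s$,
\item[(K2)] if $\varphi$ is an $L(C_s)$-sentence and $\bo\varphi\notin\Gamma_s$, then $\varphi\notin\Gamma_{s\cat j}$ for infinitely many $j$.
\end{itemize}

\paragraph{Step 2.}
We put the theories $\Gamma_s$ into one language, in which witnesses have names that do not depend on $s$. Let $C^0=\bigcup_sC_s$. Obtain $C^{i+1}$ from $C^i$ by adding a new constant $c_\psi$ for each $L(C^i)$-sentence $\psi$ of the form $\exists v\varphi(v)$ that does not yet have one. Let $C^+=\bigcup_iC^i$. Write $T$ for the set of closed $L(C^+)$-terms and $S$ for the set of $L(C^+)$-sentences. Both sets are countable. Fix $c_0\in C_\emptyset$.

For each $s\in\omega^{<\omega}$, we define a substitution $c\mapsto c^s$ from $C^+$ to $D_s$, by recursion on the least $i$ with $c\in C^i$. We write $t^s$ and $\varphi^s$ for the results of applying it to a term $t$ and a formula $\varphi$.
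\begin{itemize}
\item If $c\in C_s$, put $c^s=c$. If $c\in C^0\setminus C_s$, put $c^s=c_0$.
\item Suppose that $c=c_\psi$, where $\psi=\exists v\varphi(v)$. Then $\psi^s$ is already defined. If $\psi^s\in\Gamma_s$, let $c^s$ be some $d\in D_s$ with $\varphi^s(d)\in\Gamma_s$. Otherwise, put $c^s=c_0$.
\end{itemize}
Now define
\[
\Theta_s=\{\psi\in S:\psi^s\in\Gamma_s\}.
\]
The substitution fixes all $L(C_s)$-terms. So \emph{$\Theta_s$ and $\Gamma_s$ agree on all $L(C_s)$-sentences.} We will use this often.

\paragraph{Step 3.}
Apply lemma~\ref{lem:limits} to the $\Theta_s$, obtaining $\Theta_\beta$, $\cF$, and $M_F$. The following hold for every $\xi\in\omega^{\leq\omega}$ and all sentences in $S$:
\begin{itemize}
\item[(T1)] $\neg\varphi\in\Theta_\xi$ iff $\varphi\notin\Theta_\xi$, and $\varphi\wedge\psi\in\Theta_\xi$ iff $\varphi,\psi\in\Theta_\xi$,
\item[(T2)] for $\psi=\exists v\varphi(v)$ and $t\in T$, we have $\varphi(t)\in\Theta_\xi\Rightarrow\psi\in\Theta_\xi\Rightarrow\varphi(c_\psi)\in\Theta_\xi$,
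\item[(T3)] if $\bo\varphi\in\Theta_\xi$ then $\varphi\in\Theta_\xi$,
\item[(T4)] if $r\subseteq\xi$ is finite and $\bo\varphi\in\Gamma_r$, then $\varphi\in\Theta_\xi$.
\end{itemize}
For finite $\xi$, they follow from fact~\ref{fact:kripke}, (K1), and step 2. Each instance of them concerns the membership of only finitely many sentences in $\Theta_\xi$. By (L1) and (L2), an infinite $\xi$ has arbitrarily long finite initial segments $s$ such that $\Theta_s$ and $\Theta_\xi$ agree on those sentences. So they hold for infinite $\xi$ as well.

\paragraph{Step 4.}
We build the individuals. They will be functions from $U$ to $T$.

For $F\in\cF$, put $U_F=\pi^{-1}(F)$. Let $x\in U\setminus U_F$. As $F$ is closed, only finitely many initial segments of $\pi(x)$ have an extension in $F$. So there is a longest initial segment of $\pi(x)$ that lies in $M_F$; it may be $\pi(x)$ itself. Call it $m_F(x)$. For $t\in T$, and for $s\in\omega^{<\omega}$ and $d\in D_s$, define
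\[
f_{F,t}(x)=\begin{cases}t,&\text{if }x\in U_F,\\ t^{m_F(x)},&\text{otherwise,}\end{cases}
\qquad\qquad
g_{s,d}(x)=\begin{cases}d,&\text{if }x\in V_s,\\ c_0,&\text{otherwise.}\end{cases}
\]
Each function symbol $e$ of $L$ acts pointwise on functions from $U$ to $T$: the value of $e(f_1,\ldots,f_n)$ at $x$ is the term $e(f_1(x),\ldots,f_n(x))$. Let $D$ be the closure under these operations of the set consisting of all $g_{s,d}$, and all $f_{F,t}$ with $U_F\neq\emptyset$. Then $|D|\leq\aT$. If all values of $\pi$ are finite, then every $U_F$ is empty and $D$ is countable.

\medskip\noindent{\bf Claim.}
Let $f\in D$ and $x\in U$.
\begin{enumerate}
\item If $\pi(x)=s$ is finite, then $f(x)\in D_s$, and $f$ is constant on a neighbourhood of $x$.
\item If $\pi(x)\in F\in\cF$, then $f$ coincides with $f_{F,f(x)}$ on a neighbourhood of $x$.
\end{enumerate}

\noindent{\bf Proof of claim.}
The operations preserve both properties, because $D_s$ is closed under the function symbols and $e(f_{F,t_1},\ldots,f_{F,t_n})=f_{F,e(t_1,\ldots,t_n)}$. So we need only consider the generators of $D$.

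Say that $f$ is \emph{old at $x$} if it is constant on a neighbourhood of $x$, with value $d\in D_r$ for some finite $r\subseteq\pi(x)$. In that case, the claim holds for $f$ and $x$. Part 1 is immediate from (K1). For part 2, use (L1) and (K1) to lengthen $r$ so that $r\in M_F$. Each $y\in V_r\setminus U_F$ then has $m_F(y)\supseteq r$, and hence $d^{m_F(y)}=d$. So $f_{F,d}$ has the constant value $d$ on $V_r$, and coincides with $f$ near $x$.

Since $V_s$ is clopen, $g_{s,d}$ is old at every point. The claim is trivial for $f_{F,t}$ at points of $U_F$. It remains to show that $f_{F,t}$ is old at each $x\notin U_F$. Let $s$ be the longest initial segment of $\pi(x)$ that has an extension in $F$. As $F$ is compact, the set $J$ of all $j$ such that $s\cat j$ has an extension in $F$ is finite. So
\[
O=V_s\setminus\bigcup_{j\in J}V_{s\cat j}
\]
is a clopen neighbourhood of $x$. For every $y\in O$, the longest initial segment of $\pi(y)$ with an extension in $F$ is again $s$. Hence $y\notin U_F$ and $m_F(y)=m_F(x)$. So $f_{F,t}$ is constant on $O$, with value in $D_{m_F(x)}$. This proves the claim.

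\medskip
We complete the definition of a model over $U$ with domain $D$ by putting
\[
h(Q)(\bar f)=\{x\in U:Q(\bar f(x))\in\Theta_{\pi(x)}\}
\]
for each relation symbol $Q$. Here, for $\bar f=(f_1,\ldots,f_n)$, we write $\bar f(x)$ for the tuple $(f_1(x),\ldots,f_n(x))$ of terms.

\paragraph{Step 5.}
We show by induction on $L$-formulas $\varphi(\bar v)$ that for all $\bar f$ in $D$ and $x\in U$,
\begin{equation}\label{e:truth}
x\in\sem{\varphi(\bar f)}\iff\varphi(\bar f(x))\in\Theta_{\pi(x)}.
\end{equation}
The atomic case holds because terms are evaluated pointwise. The boolean cases follow from (T1). Now assume \eqref{e:truth} for $\varphi$.

Consider $\exists v\varphi$. If $x\in\sem{\varphi(\bar f,g)}$ for some $g\in D$, then $\varphi(\bar f(x),g(x))\in\Theta_{\pi(x)}$, and (T2) gives $\exists v\varphi(\bar f(x),v)\in\Theta_{\pi(x)}$. Conversely, suppose that $\psi=\exists v\varphi(\bar f(x),v)$ is in $\Theta_{\pi(x)}$. If $\pi(x)=s$ is finite, then by the claim, $\psi$ is an $L(C_s)$-sentence. So $\psi\in\Gamma_s$, and it has a witness $d\in D_s$. Put $g=g_{s,d}$. If instead $\pi(x)\in F\in\cF$, put $g=f_{F,c_\psi}$ and use (T2). In both cases, $g\in D$ and $\varphi(\bar f(x),g(x))\in\Theta_{\pi(x)}$. Inductively, $x\in\sem{\varphi(\bar f,g)}$.

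Next consider $\bo\varphi$, \emph{at a point $x$ with $\pi(x)=s$ finite.} By the claim, $\bar f$ has a constant value $\bar d$, with entries in $D_s$, on an open neighbourhood $O\subseteq V_s$ of $x$. If $\bo\varphi(\bar d)\in\Theta_s$, then $\bo\varphi(\bar d)\in\Gamma_s$. By (T4), $\varphi(\bar d)\in\Theta_{\pi(y)}$ for all $y\in O$. Inductively, $O\subseteq\sem{\varphi(\bar f)}$, so $x\in\sem{\bo\varphi(\bar f)}$.

If $\bo\varphi(\bar d)\notin\Theta_s$, then by (K2), $\varphi(\bar d)\notin\Theta_{s\cat j}$ for infinitely many $j$. By (D2), each neighbourhood of $x$ contains a point $y\in O\cap K_{s\cat j}$ for such a $j$. Inductively, $y\notin\sem{\varphi(\bar f)}$. So $x\notin\sem{\bo\varphi(\bar f)}$.

Finally consider $\bo\varphi$, \emph{at a point $x$ with $\pi(x)=\beta\in F\in\cF$.} Put $\bar t=\bar f(x)$. By the claim, there is an open neighbourhood $O$ of $x$ on which each $f_i$ coincides with $f_{F,t_i}$. Take $r\subseteq\beta$ as in (L2) for the sentence $\bo\varphi(\bar t)$. By (L1), we can lengthen $r$ so that $r\in M_F$. By definition of $\Theta_s$,
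\begin{equation}\label{e:agree}
\bo\varphi(\bar t)\in\Theta_\beta\iff\bo\varphi(\bar t^{\,s})\in\Gamma_s,\qquad\text{whenever }r\subseteq s\in M_F.
\end{equation}

Suppose that $\bo\varphi(\bar t)\in\Theta_\beta$, and let $y\in O\cap V_r$. There are two cases.
\begin{itemize}
\item If $y\in U_F$, then $\bar f(y)=\bar t$. By (L2), $\bo\varphi(\bar t)\in\Theta_{\pi(y)}$. So $\varphi(\bar f(y))\in\Theta_{\pi(y)}$ by (T3).
\item If $y\notin U_F$, put $s=m_F(y)$, so that $\bar f(y)=\bar t^{\,s}$. Since $r\in M_F$, we have $r\subseteq s\subseteq\pi(y)$. By \eqref{e:agree}, $\bo\varphi(\bar t^{\,s})\in\Gamma_s$. So $\varphi(\bar f(y))\in\Theta_{\pi(y)}$ by (T4).
\end{itemize}
Inductively, $O\cap V_r\subseteq\sem{\varphi(\bar f)}$, and so $x\in\sem{\bo\varphi(\bar f)}$.

Conversely, suppose that $x\in\sem{\bo\varphi(\bar f)}$. Then $O'=O\cap\sem{\bo\varphi(\bar f)}$ is an open neighbourhood of $x$. By (D3) and (L1), there are $s\in M_F$ with $r\subseteq s\subseteq\beta$ and a point $z\in O'\cap K_s$. We have $m_F(z)=s$, so $\bar f(z)=\bar t^{\,s}$. As $\pi(z)$ is finite, we have already proved \eqref{e:truth} for $\bo\varphi$ at $z$. It gives $\bo\varphi(\bar t^{\,s})\in\Theta_s$. This is an $L(C_s)$-sentence, so it lies in $\Gamma_s$. By \eqref{e:agree}, $\bo\varphi(\bar t)\in\Theta_\beta$. The induction is complete.

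\paragraph{Step 6.}
By (D1), there is $x\in K_\emptyset$. Since $\Sigma\subseteq\Gamma_\emptyset\subseteq\Theta_\emptyset$, \eqref{e:truth} shows that every member of $\Sigma$ is true at $x$. The bounds on $|D|$ were found in step 4.
\end{proof}

\begin{corollary}\label{cor:zero}
Let $X$ be a 0-dimensional dense-in-itself metric space.
\begin{enumerate}
\item QS4 is strongly complete over $(X,\aT)$.
\item QS4 is complete over $(X,\omega)$ iff it is strongly complete over $(X,\omega)$, iff $X$ is not Baire.
\end{enumerate}
\end{corollary}

\begin{proof}
Part 1 follows from theorems~\ref{thm:diss} and~\ref{thm:main}. If $X$ is not Baire, it has an open subspace $U$ that is a countable union of sets nowhere dense in $U$. This subspace is again 0-dimensional and dense in itself. The last parts of the same two theorems, with fact~\ref{fact:open}, give strong completeness over $(X,\omega)$. If $X$ is Baire, then completeness over $(X,\omega)$ fails by theorem~\ref{thm:lower}(1).
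\end{proof}

Kremer's theorem for the rationals \cite{K14} is an instance of part 2.

\section{Which spaces, and which domains}

The positive and negative results now meet.

\subsection{Second-countable spaces}

\begin{theorem}\label{thm:class}
For a second-countable space $X$, the following are equivalent:
\begin{enumerate}
\item QS4 is complete over $X$,
\item QS4 is strongly complete over $X$,
\item QS4 is strongly complete over $(X,\aT)$,
\item $X$ has a brittle open subspace.
\end{enumerate}
\end{theorem}

\begin{proof}
Trivially $3\Rightarrow2\Rightarrow1$, and $1\Rightarrow4$ is theorem~\ref{thm:necessary}. For $4\Rightarrow3$, apply theorems~\ref{thm:diss}(b) and~\ref{thm:main} to the subspace, and then use fact~\ref{fact:open}.
\end{proof}

So 0-dimensionality is far from necessary. The cone over the Cantor set is a compact path-connected subset of the plane. It becomes brittle when its apex is removed, so QS4 is strongly complete over it. In contrast, a locally connected space has no brittle open subspace.

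We cannot replace `second-countable' by `metric' in the theorem.

\begin{example}\label{eg:nonsep}
Let $\mathcal P$ be the set of non-empty perfect subsets of $2^\omega$. Let $H$ be the set of functions $p:\mathcal P\to[0,\infty)$ whose support is a finite chain under inclusion, with the metric $\|p-q\|=\sum_A|p(A)-q(A)|$. Write $A_p$ for the least set in the support of $p$, or for $2^\omega$ if the support is empty. Consider the metric space
\[
X=\{(y,p)\in2^\omega\times H:y\in A_p\}.
\]
Each $A_p$ is perfect, so the first coordinate is not constant on any non-empty open subset of $X$. Hence $X$ is brittle. Let $\sigma=\exists uP(u)$ and
\[
\chi_3=\neg\sigma\wedge\di\sigma\wedge\bo\big(\forall u(\bo P(u)\vee\bo\neg P(u))\wedge(\neg\sigma\to\di\bo\neg\sigma)\big).
\]
This sentence is consistent. It holds at the root of a Kripke model with two further, incomparable worlds, where one of the two has domain $\{0,1\}$, the other worlds have domain $\{0\}$, and $P$ holds of $1$ only. We show that it is not satisfiable in $X$.

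Suppose that $\chi_3$ is true at $(y,p)$. Choose an open $O\ni y$, and $\varepsilon>0$ less than all non-zero values of $p$, such that the formula under the outer box is true throughout
\[
N=\{(z,q)\in X:z\in O,\ \|q-p\|<\varepsilon\}.
\]
Each set $N\cap\sem{P(a)}$ is then clopen in $N$. If $(z,q)\in N$, the support of $q$ includes that of $p$, so the line segment from $(z,q)$ to $(z,p)$ lies in $N$. Hence $\sigma$ is true at $(z,q)$ iff $z\in G$, where
\[
G=\{z\in O\cap A_p:\sigma\text{ is true at }(z,p)\}.
\]
The set $G$ is open in $A_p$, and $y\in\cl G\setminus G$. So there is $A\in\mathcal P$ with $y\in A\subseteq G\cup\{y\}$: take $y$ together with a sequence of non-empty clopen subsets of $A_p$ that lie in $G$ and converge to $y$.

Obtain $p'$ from $p$ by adding $\varepsilon/2$ to its value at $A$. Then $(y,p')\in N$ and $\sigma$ is false there, so $\di\bo\neg\sigma$ is true there. But every $(z,q)\in N$ with $\|q-p'\|<\varepsilon/2$ has $q(A)>0$, and so $z\in A$. Throughout this neighbourhood of $(y,p')$, therefore, $\sigma$ is false only when the first coordinate is $y$. Such points form a set with empty interior, a contradiction.
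\end{example}

\subsection{The exact size of the domain}

\begin{theorem}\label{thm:exact}
Let $X$ be a 0-dimensional dense-in-itself complete metric space, such as the Cantor set or $\omega^\omega$, or else a Polish space with a brittle open subspace. For any cardinal $\kappa$, the following are equivalent:
\begin{enumerate}
\item QS4 is complete over $(X,\kappa)$,
\item QS4 is strongly complete over $(X,\kappa)$,
\item $\kappa\geq\aT$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{thm:lower}(2) gives $1\Rightarrow3$. Corollary~\ref{cor:zero} and theorem~\ref{thm:class} give $3\Rightarrow2$, and $2\Rightarrow1$ is trivial.
\end{proof}

\begin{corollary}\label{cor:indep}
If ZFC is consistent, then completeness of QS4 over the Cantor set with domains of size at most $\omega_1$ is independent of $\mathrm{ZFC}+2^\omega>\omega_1$. The same holds for the irrationals.
\end{corollary}

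\begin{proof}
By theorem~\ref{thm:exact}, the statement is equivalent to $\aT=\omega_1$. In the Cohen model, $\mathfrak d=2^\omega>\omega_1$, and so $\aT>\omega_1$. It is also consistent that $\aT=\omega_1<2^\omega$; see \cite{Miller,Newelski}.
\end{proof}

\section{Conclusion}

Table~\ref{tab} collects the results. Each entry is correct both for completeness and for strong completeness.

\begin{table}[ht]
\begin{center}
\begin{tabular}{llc}
\hline
$X$&&least $\kappa$\\
\hline
0-dimensional dense-in-itself metric&not Baire&$\omega$\\
&Baire&$\omega_1\leq\kappa\leq\aT$\\
&complete&$\aT$\\[4pt]
with a brittle open subspace&second countable&$\kappa\leq\aT$\\
&Polish&$\aT$\\[4pt]
with no brittle open subspace&&none exists\\
\hline
\end{tabular}
\caption{The least $\kappa$ such that QS4 is complete over $(X,\kappa)$}\label{tab}
\end{center}
\end{table}

For Polish spaces, both questions of the introduction are fully answered. Two gaps remain for other spaces.

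\begin{problem}
Let $X$ be a separable 0-dimensional dense-in-itself metric space. If $\chi_2$ is $\kappa$-satisfiable in $X$, must QS4 be strongly complete over $(X,\kappa)$? Our results show that it must when $X$ is complete, and when $X$ is not Baire.
\end{problem}

\begin{problem}
Characterise the non-separable metric spaces over which QS4 is complete. By theorem~\ref{thm:necessary} and example~\ref{eg:nonsep}, having a brittle open subspace is necessary but not sufficient. Having an open subspace with a dissection is sufficient. Is it necessary?
\end{problem}

\begin{thebibliography}{99}

\bibitem{AK} S. Awodey and K. Kishida, \emph{Topology and modality: the topological interpretation of first-order modal logic}, Rev. Symb. Log. \textbf{1} (2008), 146--166.

\bibitem{Brian} W. Brian, \emph{Partitioning the real line into Borel sets}, J. Symb. Log. \textbf{89} (2024); arXiv:2112.00535.

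\bibitem{GH} R. Goldblatt and I. Hodkinson, \emph{Strong completeness of modal logics over 0-dimensional metric spaces}, Rev. Symb. Log. \textbf{13} (2020), 611--632; arXiv:1905.03477.

\bibitem{HC} G. E. Hughes and M. J. Cresswell, \emph{A new introduction to modal logic}, Routledge, 1996.

\bibitem{Kechris} A. S. Kechris, \emph{Classical descriptive set theory}, Springer, 1995.

\bibitem{K13} P. Kremer, \emph{Strong completeness of S4 for any dense-in-itself metric space}, Rev. Symb. Log. \textbf{6} (2013), 545--570.

\bibitem{K14} P. Kremer, \emph{Quantified modal logic on the rational line}, Rev. Symb. Log. \textbf{7} (2014), 439--454.

\bibitem{K19} P. Kremer, \emph{Quantified intuitionistic logic over metrizable spaces}, Rev. Symb. Log. \textbf{12} (2019), 405--425.

\bibitem{MT} J. C. C. McKinsey and A. Tarski, \emph{The algebra of topology}, Ann. of Math. \textbf{45} (1944), 141--191.

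\bibitem{Miller} A. W. Miller, \emph{Covering $2^\omega$ with $\omega_1$ disjoint closed sets}, The Kleene Symposium, North-Holland, 1980, pp.~415--421.

\bibitem{Newelski} L. Newelski, \emph{On partitions of the real line into compact sets}, J. Symb. Log. \textbf{52} (1987), 353--359.

\bibitem{RS} H. Rasiowa and R. Sikorski, \emph{The mathematics of metamathematics}, PWN, Warsaw, 1963.

\end{thebibliography}

\end{document}
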